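\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\let\div\relax
\DeclareMathOperator{\div}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\del}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\mf}{\mathcal F}
\newcommand{\ms}{\mathcal S}
\newcommand{\mc}{\mathcal C}
\newcommand{\me}{\mathcal E}
\newcommand{\mg}{\mathcal G}
\newcommand{\mr}{\mathcal R}
\newcommand{\md}{\mathcal D}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\be}{\mathbf e}
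\newcommand{\bW}{\mathbf W}
\newcommand{\bV}{\mathbf V}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\bS}{\mathbb S}
\newcommand{\bF}{\mathbb F}
\newcommand{\sm}{\mathsf m}

\title[No collision without cavitation]{No collision without cavitation for a smooth solid body in a 3D compressible viscous fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a rigid ball, or another body with a smooth nondegenerate tip, moving vertically over the flat bottom of a container filled with a viscous compressible fluid. No-slip conditions hold on all boundaries. For large adiabatic exponent and large bulk viscosity, we prove that the body cannot reach the bottom in finite time unless the fluid beneath it cavitates. In the absence of cavitation, the distance is bounded below by $ce^{-Ct}$. The result holds for finite energy weak solutions of any size, and it requires no additional regularity and no upper bound on the density. We also show, under assumptions on the initial data alone, that a body launched at the wall from a short distance is stopped before it touches.
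\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^3$ be a bounded container and $\ms(t)\subset\Omega$ a rigid body of mass $m$, moving vertically at height $h(t)$ above the bottom. A barotropic fluid with density $\rho$ and velocity $\bu$ occupies $\mf(t)=\Omega\setminus\overline{\ms(t)}$. Under gravity $g\ge0$, the motion is governed by
\begin{equation}\label{eq1}
\begin{cases}
\del_t\rho+\div(\rho\bu)=0&\text{in }\mf(t),\\
\del_t(\rho\bu)+\div(\rho\bu\otimes\bu)-\div\bS(\bu)+\nabla p=-g\rho\be_3&\text{in }\mf(t),\\
\bu=\dot h\be_3\ \text{ on }\del\ms(t),\qquad \bu=0\ \text{ on }\del\Omega,\\
m\ddot h=-\int_{\del\ms(t)}\be_3\cdot(\bS(\bu)-p\mathbb I)\mathbf n\dd S-mg,
\end{cases}
\end{equation}
where $\mathbf n$ points into the body. The constitutive laws are
\[
p=\rho^\gamma,\qquad \bS(\bu)=\mu(\nabla\bu+\nabla^T\bu)+\lambda\mathbb I\div\bu,\qquad\mu>0,\quad 2\mu+3\lambda\ge0 .
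\]

In an \emph{incompressible} fluid, a ball near a wall feels a drag of order $\dot h/h$ and never touches the wall \cite{CB}. This no-collision paradox was proved for the Navier--Stokes equations by Hesla \cite{He} and Hillairet \cite{Hi} in the plane, and by Hillairet and Takahashi \cite{HT} in space. Rough bodies, on the other hand, can collide \cite{GH}.

For \emph{compressible} fluids, weak solutions were constructed in \cite{DE,Fe}. Jin, Ne\v casov\'a, Oschmann and Roy \cite{JNOR} proved a collision result for a heavy body with tip $x_3=h+r^{1+\alpha}$, provided $\gamma>3$ and $\alpha<\min\{\frac13,\frac{3(\gamma-3)}{4\gamma+3}\}$. See \cite{NO,Os} for extensions. They left open what happens for larger $\alpha$, in particular for a ball. They also identified the obstruction \cite[Section 3.3]{JNOR}: the incompressible argument produces a term $\int q_h\div\bu$, with $q_h$ the singular lubrication pressure, for which no estimate is available.

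The known no-collision results for a rigid body in a compressible fluid concern small data or feedback control, and the body then never approaches the wall \cite{HMTT,RT}, \cite[Section 4]{JNOR}. For an elastic plate in two dimensions, Breit and Roy \cite{BR} exclude contact under additional regularity assumptions on the solution. Formal lubrication studies \cite{KyS,BCC} show that compressibility changes the approach to the wall substantially, and in some regimes allows contact.

In this paper we prove a no-collision theorem for the ball in a compressible fluid. To our knowledge, it is the first one that allows the body to come arbitrarily close to the wall.

\subsection{Weak formulation and main results}

Write $x=(x',x_3)$ and $r=|x'|$. We work in the geometry of \cite{JNOR} with a smooth tip.
\begin{enumerate}[({A}1)]
\item $\Omega$ and $\ms_*$ are bounded Lipschitz domains, and $\ms(t)=\ms_*+h(t)\be_3$.
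\item There are $r_0,d_0>0$ such that, for small $h$, the fluid part of the cylinder $\{r<2r_0,\ |x_3|<d_0\}$ is the region between the bottom and the body given by
\[
0<x_3<H(t,x'):=h(t)+\psi(x').
\]
Here $H<d_0/2$, and $\psi$ is smooth with $cr^2\le\psi\le Cr^2$.
\item Outside $\{r<r_0,\ |x_3|<d_0\}$, the body stays at a fixed positive distance from $\del\Omega$.
\end{enumerate}
Both a ball and the tip $\psi=r^2$ satisfy (A2). We call $\mg(t)=\{r<r_0,\ 0<x_3<H\}$ the \emph{gap}, and we set
\[
\me(\bV,\bW)=\int\mu\nabla\bV:\nabla\bW+(\mu+\lambda)\div\bV\div\bW\dd x,\qquad K=\frac{\mu+\lambda}\mu .
\]

\begin{Definition}\label{def}
Let $0<T\le\infty$. A triple $(\rho,\bu,h)$, with $h>0$ Lipschitz on $[0,T)$, is a \emph{finite energy weak solution} of \eqref{eq1} if the following hold.
\begin{itemize}
\item $\bu\in L^2(0,T;W^{1,2}_0(\Omega))$ and $\bu=\dot h\be_3$ in $\ms(t)$.
\item The fluid density $\rho\ge0$, extended by zero, lies in $C([0,T);L^1(\R^3))$ and is a renormalized solution of the continuity equation in $\R^3$.
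\item For a.e.\ $t_0<t_1$ and all $\phi\in C_c^\infty([0,T)\times\Omega)$ that equal $\ell(t)\be_3$ near $\ms(t)$,
\begin{multline}\label{mom}
\Big[m\dot h\ell+\int_\mf\rho\bu\cdot\phi\dd x\Big]_{t_0}^{t_1}=\int_{t_0}^{t_1}\Big(m\dot h\dot\ell-mg\ell-\me(\bu,\phi)\\
+\int_\mf\rho\bu\cdot(\del_t+\bu\cdot\nabla)\phi+p\div\phi-g\rho\phi_3\dd x\Big)\dd t .
\end{multline}
\item For some $E<\infty$,
\begin{equation}\label{energy}
\operatorname*{ess\,sup}_{0<t<T}\Big(m\dot h^2+\int_\mf\rho|\bu|^2+\rho^\gamma\dd x\Big)+\int_0^T\|\nabla\bu\|_{L^2(\Omega)}^2\dd t\le E .
\end{equation}
\end{itemize}
\end{Definition}

Since gravity has a bounded potential, \eqref{energy} follows from the energy inequality, with $E$ independent of $T$. Thus the vertically moving solutions studied in \cite{JNOR} belong to this class. By approximation, \eqref{mom} also holds for Lipschitz $\phi$ that vanish on $\del\Omega$ and equal $\ell\be_3$ on $\ms$.

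We express the absence of cavitation by a lower bound on the pressure in a fixed fraction of the gap. Let $\mathcal A_R(t)=\mg(t)\cap\{R<r<2R\}$. For $\theta\in(0,1]$, we say that $(\mathrm{NC}_\theta)$ \emph{holds at time $t$} if
\[
\big|\{x\in\mathcal A_R(t):\ p(t,x)\ge h(t)\}\big|\ge\theta\,|\mathcal A_R(t)|\qquad\text{for all }h(t)\le R\le\sqrt{h(t)} .
\]
The threshold $h(t)$ vanishes at contact. Hence any bound $\rho\ge\underline\rho>0$ near the origin implies $(\mathrm{NC}_1)$ whenever $h(t)$ is small.

\begin{Theorem}\label{theo1}
There is an absolute constant $\gamma_0$ and, for each $\gamma\ge\gamma_0$, a constant $K_0=K_0(\gamma,\psi)$ with the following property. Let $\gamma\ge\gamma_0$ and $K\ge K_0$, and let $(\rho,\bu,h)$ be a finite energy weak solution on $[0,T)$ satisfying {\rm(A1)--(A3)}. Suppose that, for some $\theta,h_1>0$, condition $(\mathrm{NC}_\theta)$ holds whenever $h(t)\le h_1$. Then there are $c,C>0$, independent of $T$, such that
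\[
h(t)\ge c\,e^{-Ct}\qquad\text{for all }t\in[0,T).
\]
In particular, there is no collision in finite time if the density stays bounded away from zero near the origin.
\end{Theorem}

\begin{Corollary}\label{cor}
Let $\gamma\ge\gamma_0$ and $K\ge K_0$. If a finite energy weak solution satisfies {\rm(A1)--(A3)} and $h(t)\to0$ as $t\to T<\infty$, then there are $t_k\to T$ and $R_k\in[h(t_k),\sqrt{h(t_k)}]$ such that
\[
\frac{|\{x\in\mathcal A_{R_k}(t_k):\ \rho(t_k,x)<h(t_k)^{1/\gamma}\}|}{|\mathcal A_{R_k}(t_k)|}\longrightarrow1 .
\]
\end{Corollary}

The second theorem makes no assumption on the density at positive times.

\begin{Theorem}\label{theo2}
Let $\gamma\ge\gamma_0$, $K\ge K_0$ and $E,\underline\rho>0$. There are $h_*,c>0$ such that the following holds for every weak solution satisfying {\rm(A1)--(A3)} and \eqref{energy}, with $h_0:=h(0)\le h_*$ and $\rho(0)\ge\underline\rho$ in $\mg(0)$. If $t\le c\log(1/h_0)$ and $h\le h_0^{1-1/\gamma}$ on $[0,t]$, then $h(t)>h_0^{1+6/\gamma}$.
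\end{Theorem}

\begin{Remark}
A body launched at the wall with speed of order one would cover the distance $h_0$ in a time of order $h_0$. By Theorem \ref{theo2} it is stopped first. Before time $c\log(1/h_0)$, a collision is possible only after a rebound to a height much greater than $h_0$.
\end{Remark}

\begin{Remark}
The exponential rate in Theorem \ref{theo1} is the one given by the classical law $\dot h\sim-h$ for a settling ball. There is no restriction on the mass of the body or on the size of the data. The constants $\gamma_0$ and $K_0$ are large, and we have not tried to optimize them. We do not prove that $(\mathrm{NC}_\theta)$ follows from positivity of the initial density; see Section \ref{sec:disc}.
\end{Remark}

The proof does not use a solenoidal test function. A non-solenoidal one shows that the impulse $\iint p/H$ of the pressure grows at most linearly in time. A similar bound was used for plates by Trifunovi\'c \cite{Tr}. The main work is to show that reaching a height $h$ costs an impulse of order $\log(1/h)$. This takes three steps.

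First, we test with solutions of the Lam\'e system whose data depend on $\rho$, in the spirit of Lions' effective flux argument \cite{Li}. A Stroock--Varopoulos type inequality for this system shows that $\rho$ oscillates little on the scale of the gap height. Second, we deduce that the averaged density satisfies the compressible Reynolds equation up to a power of $h$. For stationary flows, derivations of that equation are given in \cite{CS,CFJP}. Third, we show that the fluid cannot drain faster than the Reynolds equation allows. The error terms are too rough for the comparison principle, so we use a one-sided version of the $H^{-1}$ method for the porous medium equation \cite{Bz}, based on an obstacle problem.

\medskip\noindent
\textbf{Organization of the paper.} Section \ref{sec2} contains the a priori bounds. In Section \ref{sec3} we construct the test functions. The three steps above and the proofs of the theorems are in Section \ref{sec4}.

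\section{A priori bounds on the impulse and the motion}\label{sec2}

From now on $\gamma\ge100$. We write $A\lesssim B$ for $A\le CB$. The constant may depend on the geometry and on $\gamma,\mu,\lambda,m,g,E$, but not on $h$, the time interval, or the scale $R$ introduced below. We put
\[
N(t)=1+\|\nabla\bu(t)\|_{L^2(\Omega)} .
\]
By \eqref{energy}, $|\dot h|\lesssim1$ and $\int_IN^2\dd t\lesssim1+|I|$ for every interval $I$.

\begin{Proposition}\label{prop:imp}
Let $I\subset[0,T)$ be a compact interval on which $h\le\bar h$, with $\bar h$ small. Then
\begin{equation}\label{imp}
\int_I\int_{\mg(t)}\frac pH\dd x\dd t\lesssim1+|I|,\qquad\int_I\dot h^2\dd t\lesssim(1+|I|)\,\bar h^{1/4}.
\end{equation}
\end{Proposition}

\begin{proof}
By (A2) and (A3), there is a function $w(h,x)\in[0,1]$ with $w=1$ on $\ms$, $w=0$ on $\del\Omega$ and $w=x_3/H$ in $\mg$, whose first derivatives are bounded outside $\mg$. Test \eqref{mom} with $w\be_3$. The left-hand side, the gravity terms and all integrals outside $\mg$ are $\lesssim1+|I|$. The pressure term in $\mg$ is $\int p/H$.

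In $\mg$ we have $|\del_tw|+|\nabla w|\lesssim1/H$, and Poincar\'e's inequality in $x_3$ gives $\|\bu/H\|_{L^2(\mg)}\le N$. The inertial terms are therefore controlled by
\begin{equation}\label{inert0}
\int_\mg\frac{\rho|\bu|+\rho|\bu|^2}H\dd x\le(\|\rho\|_2+\|\rho\|_3\|\bu\|_6)\|\bu/H\|_2\lesssim N^2 .
\end{equation}
The viscous term in $\mg$ equals
\[
(2\mu+\lambda)\int_\mg\frac{\del_3u_3}H+\mu\int_\mg\nabla'u_3\cdot\nabla'w+(\mu+\lambda)\int_\mg\frac{\div'\bu'}H .
\]
The first integral is the time derivative of the bounded function $\int_{r<r_0}\log H\dd x'$. The second is $\lesssim N$, since $|\nabla'w|\lesssim r/H$ and $\|r/H\|_{L^2(\mg)}\lesssim1$. In the third we integrate by parts. As $\bu'=0$ on both walls, we obtain a lateral boundary term and $\int\bu'\cdot\nabla H/H^2$, and both are $\lesssim N$. This proves the first estimate.

For the second, let $w_\delta=(1-\dist(x,\ms(t))/\delta)_+$ and test with $hww_\delta\be_3$. The solid contributes $m\int_I\dot h^2$. Since $\mf\cap\operatorname{supp}w_\delta$ has measure $\lesssim\delta$,
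\[
\Big|\dot h\int_\mf\rho u_3ww_\delta\Big|\lesssim\|\sqrt\rho\bu\|_2\big(\|\rho\|_3\delta^{2/3}\big)^{1/2}\lesssim\delta^{1/3}.
\]
All remaining terms carry the factor $h$. We have $|\nabla_{t,x}(ww_\delta)|\lesssim\delta^{-1}+\mathbf 1_\mg/H$ and $\|h/H\|_{L^2(\mg)}\lesssim h^{1/2}$. By \eqref{inert0} and the first estimate, these terms are $\lesssim(1+|I|)(\bar h/\delta+\bar h^{1/2})$. Take $\delta=\bar h^{3/4}$.
\end{proof}

\section{Construction of the test functions}\label{sec3}

\subsection{Localization}

Fix a small $R>0$, a point $x_0\in\R^2$ and an interval $I=[t_0,t_1]\subset[0,T)$ such that
\begin{equation}\label{stand}
10R\le|x_0|\le20R,\qquad h\le R^{2-14/\gamma}\ \text{ on }I,\qquad|I|\le2\log(1/R).
\end{equation}
Let $D_k$ be the disc of center $x_0$ and radius $kR$, and let $a(t)=h(t)+R^2$. We modify $\psi$ outside $D_7$ so that $\psi\sim R^2$ and $|\nabla^k\psi|\lesssim R^{2-k}$ on all of $\R^2$. This defines an infinite channel
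\[
\mc=\mc(t)=\{0<x_3<H(t,x')\},\qquad H\sim a .
\]
Let $\mc_k$ be its part over $D_k$, so that $\mc_7\subset\mg$. After rescaling by $1/a$, the channel has height of order one, and all derivatives of the height are $O(R)$.

We write
\[
A\preceq B\qquad\text{if}\qquad A\lesssim R^{-c/\gamma}B\ \text{ with an \emph{absolute} constant }c .
\]
For example, $a\preceq R^2$, $|\mc_7|\preceq R^4$ and $|I|\preceq1$. Only finitely many such inequalities will be combined, and none is raised to a power that grows with $\gamma$.

Put $z=x_3/H$. The field $\dot hz\be_3$ transports the channel. We use the relative velocity and the corresponding time derivative,
\[
\bv=\bu-\dot hz\be_3,\qquad\mathring f=\del_tf+\dot hz\,\del_3f .
\]
Note that $\bv=0$ on both walls. Let $\frac1s=\frac12+\frac2\gamma$. On $\mc_7$ we have $\|\bu\|_2\lesssim aN$, $\|\bu\|_6\lesssim N$ and $\|\rho\|_\gamma\lesssim1$. Interpolation and Proposition \ref{prop:imp} give, with norms over $\mc_7$,
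\begin{equation}\label{basic}
\begin{gathered}
\|\bv\|_2+\|\bu\|_{2\gamma/(\gamma-6)}+\|\rho\bu\|_{s'}\preceq R^2N,\qquad\|\nabla\bv\|_2\preceq N,\\
\int_IN^2\dd t\preceq1,\qquad\int_I|\dot h|\dd t\preceq R^{1/4},\qquad\int_I\int_{\mc_7}p\preceq R^2 .
\end{gathered}
\end{equation}

\subsection{The Lam\'e system in the channel}\label{sec:static}

In this subsection time is frozen, $\rho\in L^{\gamma+2}(\mc)$ is any nonnegative function with bounded support, and $p=\rho^\gamma$.

Tile $\R^2$ by squares of side $a\sqrt K$, and let $B_i$, $i\in\mathbb Z^2$, be the blocks of $\mc$ above them. With $|\cdot|$ the maximum norm, set $B_{i,n}=\bigcup_{|l-i|\le n}B_l$. In any expression involving a pair $i,j$, we write $n=1+|i-j|$. For $\nu\in\{1,2\}$ and a bounded set $B\subset\mc$, define
\[
\sigma_\nu=\rho^{\frac{\gamma+\nu}2},\qquad q_\nu=\frac{\gamma+\nu}\nu,\qquad\omega_\nu(B)=\inf_{b\in\R}\|\sigma_\nu-b\|_{L^2(B)},\qquad\omega_{\nu,i}=\omega_\nu(B_{i,1}).
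\]
Comparing mean values along chains of neighboring blocks gives, with a constant independent of $K$,
\begin{equation}\label{chain}
\omega_\nu(B_{i,n})^2\le Cn^3\sum_{|l-i|\le n}\omega_{\nu,l}^2 .
\end{equation}

\begin{Lemma}\label{lem:alg}
Let $k^{(\gamma+\nu)/2}$ be the mean of $\sigma_\nu$ over $B$. Suppose that
\[
\|d\|_{L^q(B)}\le A\|\rho^\nu-k^\nu\|_{L^q(B)}+A'\|\rho^\nu\|_{L^q(B)}\qquad\text{for }q=2\text{ and }q=q_\nu .
\]
Then
\[
\int_B|d|\,|p-k^\gamma|\le C(\gamma)\big(A\,\omega_\nu(B)^2+A'\omega_\nu(B)\|\sigma_\nu\|_{L^2(B)}\big).
\]
\end{Lemma}

\begin{proof}
Let $b=k^{(\gamma+\nu)/2}$, which we may assume positive, and let $\beta=k^{(\gamma-\nu)/2}$. Pointwise,
\[
\beta|\rho^\nu-k^\nu|\le|\sigma_\nu-b|,\qquad|\rho^\nu-k^\nu|^{q_\nu}\le|\sigma_\nu-b|^2,\qquad\beta\rho^\nu\le\sigma_\nu+b .
\]
On $\{\rho\le2k\}$ we have $|p-k^\gamma|\le C\beta|\sigma_\nu-b|$, and we use the Cauchy--Schwarz inequality. On $\{\rho>2k\}$ we have $|p-k^\gamma|^{q_\nu'}\le C|\sigma_\nu-b|^2$, and we use H\"older's inequality with exponents $q_\nu,q_\nu'$. For the term with $A'$, note that $2/q_\nu'\ge1$ and that $\omega_\nu(B)$ and $\|b\|_{L^2(B)}$ are at most $\|\sigma_\nu\|_{L^2(B)}$.
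\end{proof}

Let $\bW[\bF,\bxi]$ denote the field $\bW$ that vanishes on $\del\mc$ and satisfies
\[
\me(\bW,\Theta)=\int_\mc\bF:\nabla\Theta+\bxi\cdot\Theta\dd x\qquad\text{for all }\Theta\in C_c^\infty(\mc).
\]

\begin{Lemma}\label{lem:lame}
Let $1<q<\infty$ and $\bW=\bW[\bF,\bxi]$. Then
\[
\|\nabla\bW\|_q+a^{-1}\|\bW\|_q\lesssim\|\bF\|_q+a\|\bxi\|_q,\qquad\text{and}\qquad\|\nabla^2\bW\|_q\lesssim\|\bxi\|_q\ \text{ if }\bF=0 .
\]
If $q\ge2$ and the data are supported in $B_i$, the first estimate holds on $B_j$ with an additional factor $e^{-cn}$. Moreover, for data with bounded support, $\div\bW=\sum_{i,j}d_{ij}$, where $d_{ij}$ is supported in $B_i\cup B_j$ and
\begin{equation}\label{atoms}
\int d_{ij}=0,\qquad\|d_{ij}\|_q\lesssim e^{-cn}\big(\|\bF\|_{L^q(B_i)}+a\|\bxi\|_{L^q(B_i)}\big)\qquad(q\ge2).
\end{equation}
\end{Lemma}

\begin{proof}
By scaling, let $a=1$. Suppose the data are supported in $B_i$. Test with $e^{2\Phi}\bW$, where $\Phi(x')$ is bounded, vanishes on $B_i$, and satisfies $|\nabla\Phi|\le c/\sqrt K$. By Poincar\'e's inequality in $x_3$, the terms containing $\nabla\Phi$ can be absorbed. This gives the exponential decay for $q=2$.

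The local $W^{1,q}$ and $W^{2,q}$ estimates for the Dirichlet problem \cite{ADN} hold uniformly on the blocks. They give the decay for $q>2$, and summation gives the first estimate for $q\ge2$. Duality gives it for $q<2$. The local $W^{2,q}$ estimate then gives the bound on $\nabla^2\bW$.

Finally, let $\bW_i$ be the solution with the data restricted to $B_i$. Since $\int\div\bW_i=0$, we may take $d_{ij}=\mathbf 1_{B_j}\div\bW_i-|B_i|^{-1}\mathbf 1_{B_i}\int_{B_j}\div\bW_i$.
\end{proof}

The next lemma is the only place where $K$ has to be large.

\begin{Lemma}\label{lem:accr}
There is $K_0(\gamma,\psi)$ such that the following holds for $K\ge K_0$ and small $R$. Let $\zeta(x')\ge0$ have compact support and satisfy $a|\nabla\zeta|\le\varepsilon$, and let $\zeta_i=\sup_{B_i}\zeta$. Then $\bW=\bW[\zeta^2\rho^2\mathbb I,-\rho^2\nabla\zeta^2]$ satisfies
\[
\int_\mc p\div\bW\ge cX-CY,\qquad\text{where }X=\sum_i\zeta_i^2\omega_{2,i}^2,\quad Y=\varepsilon^2\int_\mc\rho^{\gamma+2}.
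\]
\end{Lemma}

\begin{proof}
Let $a=1$. In Steps 1 to 4, constants are independent of $K$ unless they are written $C_K$. For a scalar function $f$, set
\[
\bV=(\mu+\lambda)\bW[f\mathbb I,0],\qquad G=\mr f:=f-\div\bV .
\]
The operator $\mr$ is symmetric and preserves integrals. The pair $(\bV,KG)$ solves the Stokes system
\begin{equation}\label{stokes}
-\Delta\bV+\nabla(KG)=0,\qquad\div\bV=f-G .
\end{equation}
We compare $G$ with the solution $G_0(x')=\mr_0f$ of
\[
HG_0-\frac K{12}\div(H^3\nabla G_0)=\int_0^Hf\dd x_3\qquad\text{in }\R^2 .
\]
We have $\mr_0f(x)=\int_\mc\Gamma(x',y')f(y)\dd y$, with $\Gamma$ symmetric, positive and $\int_\mc\Gamma\dd y=1$. After rescaling by $\sqrt K$, the equation is uniformly elliptic, and its coefficients are uniformly Lipschitz if $R\sqrt K\le1$. The two-sided Gaussian bounds for the heat kernel \cite{Ar} show that $\Gamma\ge c/K$ for $|x'-y'|\le5\sqrt K$, and that $\Gamma\le CK^{-1}e^{-c|x'-y'|/\sqrt K}$ for $|x'-y'|\ge\sqrt K$. Also,
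\[
\|G_0\|_2+\sqrt K\|\nabla G_0\|_2+K\|\nabla^2G_0\|_2\le C\|f\|_2 .
\]
Put $\md=\mr-\mr_0$.

\smallskip
\emph{Step 1: $\md$ is small on $L^2$.} The horizontal field $\bV_0=-\frac K2x_3(H-x_3)\nabla G_0$ satisfies $\del_3^2\bV_0=K\nabla G_0$ and $\|\nabla'\bV_0\|_2\le C\|f\|_2$. The function $f-G_0-\div\bV_0$ has zero mean on every vertical segment. Solve the divergence equation separately in each cell of $\mc$ above a unit square. This gives $\bV_1\in W_0^{1,2}(\mc)$ with
\[
\div\bV_1=f-G_0-\div\bV_0,\qquad\|\nabla\bV_1\|_2\le C\|f\|_2 .
\]
Then $\bV_2=\bV-\bV_0-\bV_1$ has divergence $-\md f$. Testing \eqref{stokes} with $\bV_2$ yields
\[
\|\nabla\bV_2\|_2^2+K\|\md f\|_2^2\le C\|f\|_2\|\nabla\bV_2\|_2 .
\]
Hence $\|\md f\|_2\le CK^{-1/2}\|f\|_2$.

\smallskip
\emph{Step 2: $\md$ is small on $L^q$.} Let $f$ be supported in $B_i$. The weighted energy estimate from the proof of Lemma \ref{lem:lame} gives
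\begin{equation}\label{DG}
\|e^\Phi\nabla\bV\|_2+\sqrt K\|e^\Phi\div\bV\|_2\le C\sqrt K\|f\|_2 .
\end{equation}
Let $2<q<\infty$, let $Q$ be a unit cell, and let $Q^*$ be the union of $Q$ and its neighbors. The local $L^q$ estimate for the Stokes system \cite[Chapter IV]{Ga} and the Sobolev--Poincar\'e inequality in the plane give
\begin{gather*}
K\inf_b\|G-b\|_{L^q(Q)}\le C\big(\|f-G\|_{L^q(Q^*)}+\|\nabla\bV\|_{L^2(Q^*)}\big),\\
\inf_b\|G_0-b\|_{L^q(Q)}\le C\|\nabla G_0\|_{L^2(Q)} .
\end{gather*}
The mean of $\md f$ on $Q$ is at most $C\|\md f\|_{L^2(Q)}$. Sum over $Q$, using $\ell^2\subset\ell^q$, \eqref{DG}, Step 1 and $\|G_0\|_q\le\|f\|_q$. We obtain
\[
\|\md f\|_q\le CK^{-1}(\|f\|_q+\|\md f\|_q)+CK^{-1/2}\|f\|_2 .
\]
Since $\|f\|_2\le CK^{1/2-1/q}\|f\|_q$, this gives $\|\md f\|_q\le CK^{-1/q}\|f\|_q$ for large $K$. On the other hand, \eqref{DG} and the decay of $\Gamma$ give $\|\md f\|_{L^2(B_j)}\le Ce^{-cn}\|f\|_2$. Interpolating these bounds, we find $\delta,c>0$ such that
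\begin{equation}\label{small}
\|\md(\mathbf 1_{B_i}f)\|_{L^q(B_j)}\le CK^{-\delta}e^{-cn}\|f\|_{L^q(B_i)}\qquad\text{for }q=2\text{ and }q=q_2 .
\end{equation}

\smallskip
\emph{Step 3: the main term.} Now let $f=\zeta^2\rho^2$, and let $[f]=f(x)-f(y)$. We have
\[
[\rho^2][p]\ge c[\sigma_2]^2,\qquad(\rho^2(x)+\rho^2(y))|[p]|\le C|[\sigma_2]|(\sigma_2(x)+\sigma_2(y)),
\]
and $|[\zeta^2]|\le\varepsilon|x'-y'|(\zeta(x)+\zeta(y))$. By Young's inequality and the bounds on $\Gamma$,
\[
\int p(f-\mr_0f)=\frac12\iint\Gamma[f][p]\ge c\iint\Gamma\,(\zeta^2(x)+\zeta^2(y))[\sigma_2]^2-C_KY\ge cX-C_KY .
\]

\smallskip
\emph{Step 4: the error term.} Let $f_i,p_i$ be the means over $B_i$, and let $b_{ij}=\int_{B_j}\md\mathbf 1_{B_i}$. Since $\md$ is symmetric and its values have zero integral, $\sum_i\md\mathbf 1_{B_i}=0$. Expanding the products below therefore shows that
\[
\int p\,\md f=\sum_{i,j}T_{ij}(f,p),\qquad T_{ij}(f,p)=\int_{B_j}(p-p_i)\,\md\big(\mathbf 1_{B_i}(f-f_j)\big)+\tfrac12b_{ij}(f_i-f_j)(p_i-p_j).
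\]
Each $T_{ij}$ is unchanged when a constant is added to $f$ or to $p$. By \eqref{small}, it has the form $\int_Bd\,p$, where $B=B_{i,n}$ and $\|d\|_q\le CK^{-\delta}e^{-cn}\|f\|_{L^q(B)}$ for $q=2,q_2$. With $k$ as in Lemma \ref{lem:alg}, we may thus replace $p$ by $p-k^\gamma$, and $f$ by $\zeta_i^2(\rho^2-k^2)+(\zeta^2-\zeta_i^2)\rho^2$. On $B$ we have $|\zeta^2-\zeta_i^2|\le C_Kn\varepsilon(\zeta_i+n\varepsilon)$. Lemma \ref{lem:alg} and Young's inequality give
\[
|T_{ij}|\le CK^{-\delta}e^{-cn}\big(\zeta_i^2\omega_2(B)^2+C_Kn^2\varepsilon^2\|\sigma_2\|_{L^2(B)}^2\big).
\]
Sum, using \eqref{chain} and $\zeta_i^2\le2\zeta_l^2+C_Kn^2\varepsilon^2$ for $|l-i|\le n$. The result is $|\int p\,\md f|\le CK^{-\delta}X+C_KY$. Together with Step 3, this shows that for $K\ge K_0$,
\[
(\mu+\lambda)\int p\div\bW[f\mathbb I,0]\ge cX-C_KY .
\]

\smallskip
\emph{Step 5.} Fix such a $K$. On $B_i$ we have $|\nabla\zeta^2|\le2\varepsilon\zeta_i$. By \eqref{atoms} and Lemma \ref{lem:alg},
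\[
\Big|\int p\div\bW[0,\rho^2\nabla\zeta^2]\Big|\lesssim\sum_{i,j}e^{-cn}\varepsilon\zeta_i\,\omega_2(B_{i,n})\|\sigma_2\|_{L^2(B_{i,n})}\lesssim\sqrt{(X+Y)Y}.
\]
Young's inequality completes the proof.
\end{proof}

\subsection{Testing the momentum equation}

We return to the weak solution. Below, $I'$ is any subinterval of $I$. We first show that inertia is negligible for a suitable class of test functions.

\begin{Lemma}\label{lem:inertia}
Let $\bW$ vanish on $\del\mc_7(t)$ and satisfy
\begin{equation}\label{adm}
\|\nabla\bW\|_{\gamma/2}\preceq1,\qquad\|\mathring\bW\|_s\preceq R^2N\qquad\text{for a.e. }t\in I .
\end{equation}
Assume that $p\in L^{q'}$ and $\nabla\bW\in L^q$ in space-time, for some $1<q\le\infty$. Then
\[
\Big|\int_{I'}\Big(\me(\bv,\bW)-\int p\div\bW\dd x\Big)\dd t\Big|\preceq R^{13/4}.
\]
\end{Lemma}

\begin{proof}
Extend $\bW$ by zero. Cutting off near the boundary and mollifying in the coordinates $(t,x',z)$ shows that it may be used in \eqref{mom}, with $\ell=0$. We have $(\del_t+\bu\cdot\nabla)\bW=\mathring\bW+\bv\cdot\nabla\bW$, and \eqref{basic} gives
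\[
\int\rho|\bu|\big(|\mathring\bW|+|\bv||\nabla\bW|\big)\le\|\rho\bu\|_{s'}\big(\|\mathring\bW\|_s+\|\bv\|_2\|\nabla\bW\|_{\gamma/2}\big)\preceq R^4N^2 .
\]
By Poincar\'e's inequality, $\|\bW\|_{\gamma/2}\preceq R^2$. Hence the terms at the endpoints are at most $\|\sqrt\rho\bu\|_2\|\sqrt\rho\bW\|_2\preceq R^4$, and $\|\bW\|_1+\|\rho\bW\|_1\preceq R^6$. Finally, $|\Delta z|+|\nabla\del_3z|\lesssim R^{-3}$, so
\[
|\me(\bu-\bv,\bW)|\lesssim|\dot h|R^{-3}\|\bW\|_1\preceq R^3|\dot h| .
\]
Integrate in time and use \eqref{basic}.
\end{proof}

To verify \eqref{adm} we use the renormalized continuity equation, which holds for $\rho^2$ by \cite{DL}. Let $\nu\in\{1,2\}$, and let $\alpha(t,x')$ satisfy
\begin{equation}\label{alpha}
|\alpha|+R^2|\nabla\alpha|\preceq1,\qquad\|\del_t\alpha\|_{L^2(\mc_7)}\preceq N .
\end{equation}
Since $\div\bu=\div\bv+\dot h/H$, the function $f=\alpha\rho^\nu$ satisfies, up to the walls,
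\begin{equation}\label{renorm}
\mathring f=-\div(f\bv)+f_1,\qquad|f_1|\preceq\rho^\nu\big(|\nabla\bv|+R^{-2}(1+|\bv|)+|\del_t\alpha|\big).
\end{equation}
By \eqref{basic}, $\|f\bv\|_s\preceq R^2N$ and $\|f_1\|_s\preceq N$.

\begin{Lemma}\label{lem:bog}
We have $\int_I\int_{\mc_6}\rho^{\gamma+2}\preceq R^2$.
\end{Lemma}

\begin{proof}
We carry out the usual pressure estimate \cite{Li,FP} cell by cell. Cover $D_6$ by a grid of squares $Q$ of side $R^2$. Choose $\chi_Q\in C_c^\infty(2Q)$ with $\mathbf 1_Q\le\chi_Q\le1$ and $|\nabla\chi_Q|\lesssim R^{-2}$. Up to a translation, the map $x\mapsto(x'/R^2,z)$ sends the part of $\mc$ over $2Q$ onto a fixed box. If $\hat\bW$ is a field on this box, then
\[
\bW_Q'=R^2\hat\bW'/H,\qquad W_{Q,3}=\hat W_3+z\nabla H\cdot\bW_Q'
\]
defines a field with $H\div\bW_Q=\div\hat\bW$.

Let $\mathcal B$ be the Bogovski\u\i\ operator of the box. For $1<q<\infty$, it is a bounded right inverse of the divergence from mean-zero $L^q$ functions to $W_0^{1,q}$. It also satisfies $\|\mathcal B\div\mathbf F\|_q\le C\|\mathbf F\|_q$ when $\mathbf F$ has zero normal trace \cite[Section 3.3]{NS}. Let $\hat\bW$ be $\mathcal B$ applied to $\chi_QH\rho^2$ minus its mean, and let $\bW=\sum_Q\bW_Q$.

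The mean is $\preceq H$, so $\div\bW\ge\rho^2\mathbf 1_{\mc_6}-CR^{-c/\gamma}$. Moreover, $\|\nabla\bW\|_{\gamma/2}\preceq1$ and $\|\nabla\bW\|_2\preceq R^2$. Apply \eqref{renorm} with $\alpha=\chi_QH/R^2$. In the box, the time derivative of $\chi_QH\rho^2$ is the divergence of a field of size $\preceq\rho^2|\bv|$ with zero normal trace, plus $R^2f_1$. Hence $\|\mathring\bW\|_s\preceq R^2N$. Lemma \ref{lem:inertia} and \eqref{basic} now give
\[
\int_I\int_{\mc_6}\rho^{\gamma+2}\preceq\int_I\int_{\mc_7}p+\int_I\|\nabla\bv\|_2\|\nabla\bW\|_2\dd t+R^{13/4}\preceq R^2 .
\]
As in \cite{Li,FP}, the computation is first made with $\rho^2$ truncated, mollified and cut off near the walls, so that $\bW$ is Lipschitz in $x$. The approximations are then removed by the commutator lemma of \cite{DL}, Hardy's inequality for $\bv$, and Fatou's lemma.
\end{proof}

From now on we replace $\rho$ and $p$ by their restrictions to $\mc_6$, extended by zero to $\mc$. By Lemma \ref{lem:bog}, the results of Section \ref{sec:static} apply for a.e.\ $t\in I$.

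\begin{Lemma}\label{lem:test}
Let $\alpha(t,x')$ and the components of a vector field $\Xi(t,x')$ be supported in $D_4$ and satisfy \eqref{alpha}. For $\nu\in\{1,2\}$, let $f=\alpha\rho^\nu$, $\bxi=R^{-2}\rho^\nu\Xi$ and $\bW=\bW[f\mathbb I,\bxi]$. Then
\[
\Big|\int_{I'}\int_\mc\big(f\div\bv+\bxi\cdot\bv-p\div\bW\big)\dd x\dd t\Big|\preceq R^{13/4}.
\]
\end{Lemma}

\begin{proof}
Lemma \ref{lem:lame} gives $\|\nabla\bW\|_{\gamma/2}\preceq1$ and $\|\nabla\bW\|_s\preceq R^2$. It also gives $\nabla\bW\in L^{q_2}$ in space-time, and $p\in L^{q_2'}$ by Lemma \ref{lem:bog}.

Differentiate the equation for $\bW$ in time in the coordinates $(x',z)$. The motion of the channel contributes terms bounded by $Ca^{-1}\int(|\nabla\bW|+|f|)|\nabla\Theta|+|\bxi||\Theta|$. Using \eqref{renorm} for $f$ and for $R^2\bxi$, we find
\[
\me(\mathring\bW,\Theta)=\int f\bv\cdot\nabla\div\Theta+\bF_1:\nabla\Theta+\bxi_1\cdot\Theta,\qquad\|\bF_1\|_s+R^2\|\bxi_1\|_s\preceq N .
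\]
Take $\Theta=\bW[0,\Theta_0]$ with $\Theta_0\in L^{s'}$. By Lemma \ref{lem:lame}, $|\int\mathring\bW\cdot\Theta_0|\preceq R^2N\|\Theta_0\|_{s'}$. Thus \eqref{adm} holds.

Apply Lemma \ref{lem:inertia} to $\chi\bW$, where $\chi(x')$ is a cutoff equal to $1$ on $D_5$ and supported in $D_6$. Since $R/a\ge R^{-1/2}$, Lemma \ref{lem:lame} shows that $\bW$ and $\nabla\bW$ gain a factor $e^{-c/\sqrt R}$ outside $\mc_5$, both in $L^2$ and in $L^{q_2}$. Up to time-integrated errors $O(R^4)$, we may therefore replace $p\div(\chi\bW)$ by $p\div\bW$, and $\me(\bv,\chi\bW)$ by $\me(\bW,\chi\bv)=\int f\div\bv+\bxi\cdot\bv$.
\end{proof}

\section{Estimates near the wall -- Proof of the main results}\label{sec4}

We assume $K\ge K_0$ and keep the setting \eqref{stand} until Section \ref{sec:proof}.

\subsection{Oscillations of the density}

\begin{Proposition}\label{prop:osc}
We have $\displaystyle\int_I\sum_{B_i\cap\mc_3\ne\emptyset}\omega_{1,i}^2\dd t\preceq R^{13/4}$.
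\end{Proposition}

\begin{proof}
Let $\chi(x')$ be a cutoff equal to $1$ on $D_3$ and supported in $D_4$. Set
\[
f=R^{-2}\chi^2H\rho^2,\qquad\bxi=-R^{-2}\rho^2\nabla(\chi^2H).
\]
In the equation for $f$, the time derivative of $H$ cancels the part $\dot h/H$ of $\div\bu$. Hence
\[
\frac{\mathrm d}{\mathrm dt}\int_\mc f=-\int_\mc f\div\bv+\bxi\cdot\bv .
\]
Since $0\le\int f\preceq R^4$, Lemma \ref{lem:test} gives $\int_I\int p\div\bW[f\mathbb I,\bxi]\preceq R^{13/4}$. Up to the factor $a/R^2\ge1$, these are the data of Lemma \ref{lem:accr} with $\zeta=\chi\sqrt{H/a}$ and $\varepsilon\lesssim a/R\preceq R$. By Lemma \ref{lem:bog},
\[
\int_I\sum_{B_i\cap\mc_3\ne\emptyset}\omega_{2,i}^2\dd t\preceq R^{13/4}+R^2\int_I\int\rho^{\gamma+2}\preceq R^{13/4}.
\]
It remains to pass from $\nu=2$ to $\nu=1$. Note that $\omega_\nu(B)^2$ is comparable to $\inf_{k\ge0}\int_B(\rho^\nu-k^\nu)(p-k^\gamma)$. Distinguishing whether $\rho+k\ge R^{1/\gamma}$ or not, we get
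\[
(\rho-k)(p-k^\gamma)\le R^{-1/\gamma}(\rho^2-k^2)(p-k^\gamma)+R .
\]
The last term contributes $\preceq R^5$.
\end{proof}

\subsection{The Reynolds equation}

Let $\eta\ge0$ be a standard mollifier on $\R^2$, supported in $\{|x'|\le R^2\}$. Define the averaged mass per unit area and the averaged density by
\[
\sm(t,x')=\eta*\int_0^H\rho\dd x_3,\qquad\tilde\rho=\frac\sm{\eta*H}.
\]

\begin{Proposition}\label{prop:rey}
Let $\varphi(t,x')$ be supported in $\overline{D_{3/2}}$, with
\begin{equation}\label{phi}
R\|\nabla\varphi\|_\infty+R^2\|\nabla^2\varphi\|_{L^{\gamma+1}(\R^2)}\preceq1,\qquad\|\nabla\del_t\varphi\|_{L^2(\R^2)}\preceq R^{-1}N .
\end{equation}
Then, with $c_\gamma=\frac\gamma{12\mu(\gamma+1)}$,
\[
\Big|\int_{I'}\int_{\R^2}\varphi\,\del_t\sm-c_\gamma\tilde\rho^{\gamma+1}\div(H^3\nabla\varphi)\dd x'\dd t\Big|\preceq R^{17/4}.
\]
\end{Proposition}

\begin{proof}
Let $\varphi_\eta=\eta*\varphi$. The continuity equation gives $\int\varphi\,\del_t\sm\dd x'=\int_\mc\rho\bv\cdot\nabla\varphi_\eta$. By Lemma \ref{lem:test} with $\nu=1$, $\alpha=0$ and $\Xi=R\nabla\varphi_\eta$, we may replace this quantity by $\int p\div\bW$, where $\bW=\bW[0,\rho\nabla\varphi_\eta]$. The time-integrated error is $\preceq R^{17/4}$.

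We compare $\bW$ with the Poiseuille field $\bW_0=\frac1{2\mu}x_3(H-x_3)\tilde\rho\nabla\varphi$. Two integrations by parts give
\[
\int_\mc\tilde\rho^\gamma\div\bW_0=-\frac1{12\mu}\int_{\R^2}H^3\tilde\rho\,\nabla\tilde\rho^\gamma\cdot\nabla\varphi=c_\gamma\int_{\R^2}\tilde\rho^{\gamma+1}\div(H^3\nabla\varphi).
\]
It remains to estimate
\[
J_1=\int p\div(\bW-\bW_0),\qquad J_2=\int(p-\tilde\rho^\gamma)\div\bW_0 .
\]
Since $-\mu\del_3^2\bW_0=\tilde\rho\nabla\varphi$, we have $\bW-\bW_0=\bW[\bF,\bxi]$ with $|\bF|\lesssim|\nabla'\bW_0|$ and $\bxi=\rho\nabla\varphi_\eta-\tilde\rho\nabla\varphi$. Morrey's inequality gives $|\nabla\varphi_\eta-\nabla\varphi|\preceq1$. Hence $d=|\nabla'\bW_0|+a|\bxi|$ is supported in $\mc_2$ and satisfies
\[
d\preceq R\big(|\rho-\tilde\rho|+R^2|\nabla\tilde\rho|\big)+R^2\big(\rho+\tilde\rho+R^2\tilde\rho|\nabla^2\varphi|\big).
\]

Let $\mathsf Af(x)=a^{-1}R^{-4}\int_{\mc\cap\{|y'-x'|<R^2\}}f\dd y$. This operator is symmetric and bounded on every $L^q(\mc)$. For every constant $k\ge0$,
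\[
|\tilde\rho-k|+R^2|\nabla\tilde\rho|\lesssim\mathsf A|\rho-k|,\qquad|\tilde\rho^\gamma-k^\gamma|\lesssim\mathsf A|p-k^\gamma| .
\]
The second bound is Jensen's inequality for the convex function $|\rho-k|(k+|\rho-k|)^{\gamma-1}$, which is comparable to $|p-k^\gamma|$. Furthermore, $\sup_{B_i}\tilde\rho$ is $\preceq$ the mean of $\rho$ over $B_{i,1}$, and the $L^{\gamma+1}$ mean of $R^2|\nabla^2\varphi|$ over $B_i$ is $\preceq1$. It follows that
\[
\|d\|_{L^q(B_i)}\preceq R\|\rho-k\|_{L^q(B_{i,1})}+R^2\|\rho\|_{L^q(B_{i,1})}\qquad\text{for }q=2\text{ and }q=q_1 .
\]

For $J_1$ we use \eqref{atoms}, and subtract a constant from $p$ in each term. For $J_2$ we write $|p-\tilde\rho^\gamma|\lesssim|p-k^\gamma|+\mathsf A|p-k^\gamma|$ on each block, and move $\mathsf A$ to the factor $d$. In both cases Lemma \ref{lem:alg} and Young's inequality give
\begin{align*}
|J_1|+|J_2|&\preceq\sum_{B_i\cap\mc_2\ne\emptyset}\sum_je^{-cn}\big(R\,\omega_1(B_{i,n})^2+R^3\|\sigma_1\|_{L^2(B_{i,n})}^2\big)\\
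&\preceq R\sum_{B_l\cap\mc_3\ne\emptyset}\omega_{1,l}^2+R^3\int\rho^{\gamma+1}.
\end{align*}
In the last step we used \eqref{chain}, and the fact that $n\ge cR^{-1/2}$ whenever $B_{i,n}$ leaves $\mc_3$. Integrate in time, and apply Proposition \ref{prop:osc}, \eqref{basic} and Lemma \ref{lem:bog}.
\end{proof}

\subsection{Retention of mass}

We now bound from below the mass that stays over $D_2$. The estimate does not depend on how large the density is nearby, nor on how often $h$ oscillates.

\begin{Proposition}\label{prop:ret}
There is an absolute constant $\gamma_0$ such that, for $\gamma\ge\gamma_0$, all $M\ge R^2$ and all $t\in I$,
\[
\frac1{MR^2}\int_{\mc_2(t)}\rho\dd x\ge\frac1{R^2}\int_{D_{1/2}}\min\Big\{\frac{\sm(t_0)}M,1\Big\}\dd x'-C\Big(\frac{M^\gamma}{R^2}\int_Ia^{2-\gamma}\dd t+R^{1/8}\Big)^{1/2}.
\]
\end{Proposition}

\begin{proof}
We use the variable $y=(x'-x_0)/R$, in which $D_k$ has radius $k$. Let $U=\sm/M$. By \eqref{energy}, \eqref{basic} and the continuity equation,
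\begin{equation}\label{U}
\|U\|_{L^\infty(D_3)}\preceq1,\qquad\|\del_tU\|_{H^{-1}(D_3)}\preceq R^{-1}N .
\end{equation}
Define a time-independent function $\underline U$ by $\underline U=\min\{U(t_0),1\}$ in $D_1$ and $\underline U=-40$ outside $D_1$. Set
\[
Z(t)=\max\Big\{\int_{D_3}(\underline U-U(t))\varphi-\tfrac12|\nabla\varphi|^2\dd y:\ \varphi\in W_0^{1,2}(D_3),\ \varphi\ge0\Big\}.
\]
Then $Z(t_0)=0$. The maximizer $\varphi(t)$ solves an obstacle problem. By \cite[Chapters II and IV]{KS}, it depends on $U\in H^{-1}$ in a $1$-Lipschitz way, it belongs to $W^{2,q}$ for all $q<\infty$, and
\begin{equation}\label{obst}
\Delta\varphi=(U-\underline U)\mathbf 1_{\{\varphi>0\}}\quad\text{a.e.}
\end{equation}
The Lipschitz dependence and \eqref{U} show that $Z$ is absolutely continuous, with $Z'=-\int\varphi\,\del_tU$.

\smallskip
\emph{The support of $\varphi$.} Since $-\Delta\varphi\le1$, we have $0\le\varphi\le9/4$. Suppose that $\varphi(y_1)>0$ with $\frac32\le|y_1|\le\frac52$. Then $\varphi-10|y-y_1|^2$ is subharmonic in $\{\varphi>0\}\cap\{|y-y_1|<\frac12\}$ and positive at $y_1$. It is therefore positive somewhere on the circle $|y-y_1|=\frac12$. At such a point $\varphi>10/4$, which is impossible. So $\varphi$ vanishes on this annulus, and by the maximum principle also for $|y|\ge\frac52$. Thus $\varphi$ is supported in $\overline{D_{3/2}}$. By \eqref{U}, \eqref{obst} and the Calder\'on--Zygmund inequality, it satisfies \eqref{phi} in the original variables.

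\smallskip
\emph{The growth of $Z$.} Apply Proposition \ref{prop:rey} and divide by $MR^2\ge R^4$. The error becomes $\preceq R^{1/4}$, and hence $\lesssim R^{1/8}$ if $\gamma\ge\gamma_0$. This fixes $\gamma_0$. With $\hat H=H/a$ and $\Psi=(a\tilde\rho/M)^{\gamma+1}$, we obtain
\[
Z(t)\le-c_\gamma\int_{t_0}^t\frac{M^\gamma a^{2-\gamma}}{R^2}\int\Psi\div_y(\hat H^3\nabla_y\varphi)\dd y\dd\tau+CR^{1/8}.
\]
Here $\Psi\sim U^{\gamma+1}$, $\hat H\sim1$ and $|\nabla_y\hat H|\lesssim1$. Let $q=\gamma+2$. By \eqref{obst}, $\underline U\le1$ and Young's inequality,
\[
\int\Psi\div(\hat H^3\nabla\varphi)\ge\int_{\{\varphi>0\}}\Psi\,(cU-C-C|\nabla\varphi|)\ge c\int_{\{\varphi>0\}}U^q-C-C\int|\nabla\varphi|^q .
\]
The Gagliardo--Nirenberg inequality gives
\[
\int|\nabla\varphi|^q\lesssim\|\varphi\|_q^{q/2}\|\Delta\varphi\|_q^{q/2}\lesssim\Big(1+\int_{\{\varphi>0\}}U^q\Big)^{1/2}.
\]
Consequently $\int\Psi\div(\hat H^3\nabla\varphi)\ge-C$, and
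\[
Z(t)\lesssim M^\gamma R^{-2}\int_Ia^{2-\gamma}\dd t+R^{1/8}.
\]

Finally, take $\chi\in C_c^\infty(D_1)$ with $\mathbf 1_{D_{1/2}}\le\chi\le1$. Using multiples of $\chi$ in the definition of $Z$ gives $\int(\underline U-U(t))\chi\le\|\nabla\chi\|_2\sqrt{2Z(t)}$. This proves the claim.
\end{proof}

\subsection{Proof of Theorems \ref{theo1} and \ref{theo2}}\label{sec:proof}

Both theorems follow from the next statement, in which $(\mathrm{NC}_\theta)$ is needed at one time only.

\begin{Proposition}\label{prop:main}
Let $\gamma\ge\gamma_0$, $K\ge K_0$ and $\theta>0$. There are $h_*,c_*>0$, depending on the solution only through $E$, with the following property. Suppose that $h_0=h(t_0)\le h_*$, that $(\mathrm{NC}_\theta)$ holds at $t_0$, and that for some $t_1>t_0$,
\[
h\le h_0^{1-1/\gamma}\ \text{ on }I=[t_0,t_1],\qquad h(t_1)=h_0^{1+6/\gamma}.
\]
Then $t_1-t_0>c_*\log(1/h_0)$.
\end{Proposition}

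\begin{proof}
Constants may now depend on $\theta$. Let $L=\log(1/h_0)$. We may assume $|I|\le L$. Consider the scales
\[
\tau=R^2\in[\tau_1,\tau_0],\qquad\tau_1=h_0^{1+6/\gamma},\qquad\tau_0=h_0^{1+4/\gamma}.
\]
For each of them, the conditions on $h$ and $I$ in \eqref{stand} hold. Define
\[
J(\tau)=\int_I(h(t)+\tau)^{2-\gamma}\dd t .
\]
Since $|\dot h|\lesssim1$, the body spends a time of at least $c\tau$ between the heights $\tau$ and $2\tau$. Therefore
\begin{equation}\label{J}
c\,\tau^{3-\gamma}\le J(\tau)\le L\,\tau^{2-\gamma}.
\end{equation}

\emph{Step 1: the mass retained at scale $R$.} For a small $\epsilon>0$ to be fixed, define $M$ by $M^\gamma=\epsilon\tau/J(\tau)$. By \eqref{J}, if $h_0$ is small,
\[
R^2\le M\lesssim\tau_0^{1-2/\gamma},\qquad\text{and hence}\qquad M\le h_0^{1+1/\gamma}\le h_0^{1/\gamma}a(t_0).
\]
Apply $(\mathrm{NC}_\theta)$ to $\mathcal A_{10R}(t_0)$, and cover the annulus by a bounded number of discs of radius $R/4$. We find $x_0$ as in \eqref{stand} and a set $S\subset\mc_{1/4}(t_0)$ such that $|S|\ge cR^2a(t_0)$ and $\rho(t_0)\ge h_0^{1/\gamma}$ on $S$.

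Let $\sm_S=\eta*\int\mathbf 1_S\dd x_3$. Then $\sm(t_0)/M\ge\sm_S/a(t_0)$ and $\sm_S\lesssim a(t_0)$. So the first term on the right-hand side in Proposition \ref{prop:ret} is at least a constant $c_1>0$ independent of $\epsilon$. The second term is $C(\epsilon+R^{1/8})^{1/2}$. Fixing first $\epsilon$ and then $h_*$ small, we obtain
\[
\int_{\mc_2(t)}\rho\dd x\ge\tfrac12c_1MR^2\qquad\text{for all }t\in I .
\]

\emph{Step 2: the impulse at scale $R$.} We have $|\mc_2|\sim R^2a$ and $D_2\subset\{8R<r<22R\}$. By Jensen's inequality, and then the Cauchy--Schwarz inequality in time,
\[
\int_I\int_{\mg\cap\{8R<r<22R\}}\frac pH\ge cR^2M^\gamma\int_Ia^{-\gamma}\dd t=c\,\epsilon\,\frac{\tau^2\int_I(h+\tau)^{-\gamma}\dd t}{J(\tau)}\ge c\Big(\frac{\tau J'(\tau)}{J(\tau)}\Big)^2 .
\]

\emph{Step 3: summation over the scales.} Integrate with respect to $\mathrm d\tau/\tau$. Each point of $\mg$ is counted on a set of bounded logarithmic measure. Hence
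\[
\int_I\int_\mg\frac pH\ge c\int_{\tau_1}^{\tau_0}\Big(\frac{\tau J'}J\Big)^2\frac{\mathrm d\tau}\tau\ge c\,\frac{\big(\log J(\tau_1)-\log J(\tau_0)\big)^2}{\log(\tau_0/\tau_1)} .
\]
The denominator is $2L/\gamma$. By \eqref{J},
\begin{align*}
\log J(\tau_1)-\log J(\tau_0)&\ge(\gamma-3)\Big(1+\frac6\gamma\Big)L-(\gamma-2)\Big(1+\frac4\gamma\Big)L-\log L-C\\
&=\Big(1-\frac{10}\gamma\Big)L-\log L-C\ge\frac L2 .
\end{align*}
Thus $\int_I\int_\mg p/H\ge cL$. Comparison with \eqref{imp} gives $cL\le C(1+|I|)$. This proves the claim once $h_*$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo1} and Corollary \ref{cor}]
Let $h_2=\min\{h_*,h_1,h(0)\}$, and suppose that $h(t_1)<h_2^{1+6/\gamma}$. Define $h_0<h_2$ by $h_0^{1+6/\gamma}=h(t_1)$, and let $t_0$ be the last time before $t_1$ at which $h=h_0$. Proposition \ref{prop:main} gives $t_1\ge c_*\log(1/h_0)$. Hence, for all $t$,
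\[
h(t)\ge\min\{h_2,\,e^{-t/c_*}\}^{1+6/\gamma}.
\]
This proves the theorem. If $h(t)\to0$ at a finite time $T$, the hypothesis of the theorem must fail for $\theta=h_1=1/k$ and every $k\in\mathbb N$. This gives the corollary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo2}]
If $h_*\le\underline\rho^\gamma$, then $(\mathrm{NC}_1)$ holds at time $0$. Suppose that $h$ takes the value $h_0^{1+6/\gamma}$ at some time $t_1\le t$. Proposition \ref{prop:main} with $t_0=0$ then gives $t>c_*\log(1/h_0)$.
\end{proof}

\subsection{Discussion on the hypotheses}\label{sec:disc}

We end with what the proof leaves open.

We expect that some condition on the density is needed. In a region of vacuum the momentum equation reduces to the Lam\'e system. Formally, the drag is then of order $\dot h\log(1/h)$, whatever the value of $\lambda$, and this is too weak to prevent contact. To our knowledge, it is not known whether a weak solution in three dimensions can create vacuum from a positive initial density. Theorem \ref{theo1} shows that, in our range of parameters, this is the only way in which such a solution can produce a collision.

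The size of $\gamma$ is used to absorb the losses $R^{-c/\gamma}$. They arise because the energy controls the density only in $L^\gamma$.

The size of $K$ enters only through Lemma \ref{lem:accr}. At a no-slip wall, the map from the pressure to the effective flux is a singular integral that does not preserve positivity. A large bulk viscosity makes its singular part small. We do not know how to remove this assumption, nor how to treat bodies that slide or roll along the wall.

\begin{thebibliography}{99}
\bibitem{ADN} S.~Agmon, A.~Douglis, and L.~Nirenberg, \emph{Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II}, Comm. Pure Appl. Math., 17 (1964), 35--92.
\bibitem{Ar} D.~G. Aronson, \emph{Bounds for the fundamental solution of a parabolic equation}, Bull. Amer. Math. Soc., 73 (1967), 890--896.
\bibitem{BCC} N.~J. Balmforth, C.~J. Cawthorn, and R.~V. Craster, \emph{Contact in a viscous fluid. Part 2. A compressible fluid and an elastic solid}, J. Fluid Mech., 646 (2010), 339--361.
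\bibitem{BR} D.~Breit and A.~Roy, \emph{Compressible fluids and elastic plates in 2D: a conditional no-contact theorem}, arXiv:2411.01994.
\bibitem{Bz} H.~Brezis, \emph{Monotonicity methods in Hilbert spaces and some applications to nonlinear partial differential equations}, in Contributions to Nonlinear Functional Analysis, Academic Press, 1971, 101--156.
\bibitem{CS} L.~Chupin and R.~Sart, \emph{Existence result for stationary compressible fluids and asymptotic behavior in thin films}, arXiv:0906.1509.
\bibitem{CFJP} I.~S. Ciuperca, E.~Feireisl, M.~Jai, and A.~Petrov, \emph{A rigorous derivation of the stationary compressible Reynolds equation via the Navier--Stokes equations}, arXiv:1705.07022.
\bibitem{CB} R.~G. Cox and H.~Brenner, \emph{The slow motion of a sphere through a viscous fluid towards a plane surface II}, Chem. Eng. Sci., 22 (1967), 1753--1777.
\bibitem{DE} B.~Desjardins and M.~J. Esteban, \emph{On weak solutions for fluid-rigid structure interaction: compressible and incompressible models}, Comm. Partial Differential Equations, 25 (2000), 1399--1413.
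\bibitem{DL} R.~J. DiPerna and P.-L. Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math., 98 (1989), 511--547.
\bibitem{Fe} E.~Feireisl, \emph{On the motion of rigid bodies in a viscous compressible fluid}, Arch. Ration. Mech. Anal., 167 (2003), 281--308.
\bibitem{FP} E.~Feireisl and H.~Petzeltov\'a, \emph{On integrability up to the boundary of the weak solutions of the Navier--Stokes equations of compressible flow}, Comm. Partial Differential Equations, 25 (2000), 755--767.
\bibitem{Ga} G.~P. Galdi, \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations}, 2nd ed., Springer, 2011.
\bibitem{GH} D.~G\'erard-Varet and M.~Hillairet, \emph{Regularity issues in the problem of fluid structure interaction}, Arch. Ration. Mech. Anal., 195 (2010), 375--407.
\bibitem{HMTT} B.~H. Haak, D.~Maity, T.~Takahashi, and M.~Tucsnak, \emph{Mathematical analysis of the motion of a rigid body in a compressible Navier--Stokes--Fourier fluid}, Math. Nachr., 292 (2019), 1972--2017.
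\bibitem{He} T.~I. Hesla, \emph{Collisions of Smooth Bodies in Viscous Fluids: A Mathematical Investigation}, PhD thesis, University of Minnesota, 2004.
\bibitem{Hi} M.~Hillairet, \emph{Lack of collision between solid bodies in a 2D incompressible viscous flow}, Comm. Partial Differential Equations, 32 (2007), 1345--1371.
\bibitem{HT} M.~Hillairet and T.~Takahashi, \emph{Collisions in three-dimensional fluid structure interaction problems}, SIAM J. Math. Anal., 40 (2009), 2451--2477.
\bibitem{JNOR} B.~J. Jin, \v S.~Ne\v casov\'a, F.~Oschmann, and A.~Roy, \emph{Collision/no-collision results of a solid body with its container in a 3D compressible viscous fluid}, J. Differential Equations, 426 (2025), 760--781.
\bibitem{KS} D.~Kinderlehrer and G.~Stampacchia, \emph{An Introduction to Variational Inequalities and Their Applications}, Academic Press, 1980.
\bibitem{KyS} H.~K. Kyt\"omaa and P.~J. Schmid, \emph{On the collision of rigid spheres in a weakly compressible fluid}, Phys. Fluids A, 4 (1992), 2683--2689.
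\bibitem{Li} P.-L. Lions, \emph{Mathematical Topics in Fluid Mechanics, Vol.~2: Compressible Models}, Oxford University Press, 1998.
\bibitem{NO} \v S.~Ne\v casov\'a and F.~Oschmann, \emph{A collision result for both non-Newtonian and heat conducting Newtonian compressible fluids}, Proc. Roy. Soc. Edinburgh Sect. A (2024).
\bibitem{NS} A.~Novotn\'y and I.~Stra\v skraba, \emph{Introduction to the Mathematical Theory of Compressible Flow}, Oxford University Press, 2004.
\bibitem{Os} F.~Oschmann, \emph{To collide, or not to collide, that is the question -- a survey}, arXiv:2408.00010.
\bibitem{RT} A.~Roy and T.~Takahashi, \emph{Stabilization of a rigid body moving in a compressible viscous fluid}, J. Evol. Equ., 21 (2021), 167--200.
\bibitem{Tr} S.~Trifunovi\'c, \emph{Contact in fluid-plate interaction: formation and detachment}, arXiv:2505.10508.
\end{thebibliography}

\end{document}
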